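\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{itheorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\E{\mathcal{E}}
\def\Fc{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\Fbar{\bar{F}}
\def\Fb{\breve{F}}
\def\Bp{B_{dR}^+}
\def\tw{\tilde{\omega}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Rep}{Rep}

\begin{document}

\title[Maximality of the weakly admissible locus]{A short proof of the criterion for maximality of the weakly admissible locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

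\begin{abstract}
For a minuscule cocharacter $\mu$ of a $p$-adic reductive group $G$ and the basic class $[b]\in B(G,\mu)$, Chen and Tong proved the equivalence of three conditions: the weakly admissible locus is maximal, the pair $(G,\mu)$ is weakly fully HN-decomposable, and the Newton stratification of the flag variety refines the Harder-Narasimhan stratification. We give a simpler proof. Both stratifications are read off from one degree function on parabolic subgroups of $J_b$. For the first it is evaluated over the function field of the Fargues-Fontaine curve, and for the second over the $p$-adic base field. The comparison theorems of Chen-Fargues-Shen, Viehmann and Nguyen-Viehmann that enter the original proof are not needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $G$ be a connected reductive group over a finite extension $F$ of $\Q_p$, and let $\mu$ be a minuscule cocharacter of $G$, with flag variety $\Fc(G,\mu)$. Fix a basic element $b\in G(\Fb)$ with $\nu_b\preceq\mu^\diamond$. The main example is the basic class of the Kottwitz set $B(G,\mu)$. A geometric point $x$ of $\Fc(G,\mu)$ gives two objects. One is a $G$-bundle $\E_{b,x}$ on the Fargues-Fontaine curve, whose isomorphism class defines the \emph{Newton stratification}
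\[
\Fc(G,\mu)=\coprod_{[b']}\Fc(G,\mu,b)^{[b']}.
\]
The other is a filtered isocrystal with $G$-structure, whose Harder-Narasimhan type defines the \emph{Harder-Narasimhan stratification}. The semistable stratum of the latter is the \emph{weakly admissible locus} $\Fc(G,\mu,b)^{wa}$ of Rapoport and Zink (\cite{RZ}, \cite{DOR}).

For $[b]\in B(G,\mu)$, Chen, Fargues and Shen showed that $\Fc(G,\mu,b)^{wa}$ is the open Newton stratum exactly when $(G,\mu)$ is fully Hodge-Newton decomposable in the sense of G\"ortz, He and Nie (\cite{CFS}, \cite{GHN}). Their proof also shows that a Hodge-Newton decomposable stratum never meets $\Fc(G,\mu,b)^{wa}$. Viehmann proved that all other non-empty strata do meet it (\cite[Theorem 1.3]{Vi}). The weakly admissible locus is called \emph{maximal} when it equals the union of the Hodge-Newton indecomposable strata. Chen and Tong determined when this happens, and the purpose of this article is to give a simpler proof of their theorem.

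\begin{itheorem}[Chen-Tong \cite{CT}; Theorem \ref{thm:main} below]
For $\mu$ and $b$ as above, the following are equivalent:
\begin{enumerate}
\item $\Fc(G,\mu,b)^{wa}$ is maximal;
\item the set $B(G,\kappa(b),\mu^\diamond)$ is weakly fully Hodge-Newton decomposable;
\item each Harder-Narasimhan stratum is a union of Newton strata;
\item $\Fc(G,\mu,b)^{wa}$ is a union of Newton strata;
\item $\langle\mu,\tw_\alpha\rangle\leq 1$ whenever $J_b$ has a parabolic $F$-subgroup of type $\alpha$.
\end{enumerate}
\end{itheorem}

Here $J_b$ is the $\sigma$-centralizer of $b$, $\alpha$ is a Galois orbit of simple roots, and $\tw_\alpha$ is the sum of the corresponding fundamental weights. In the setting of \cite{CT} one has $[b]\in B(G,\mu)$. Then (2) says that the pair $(G,\mu)$ is weakly fully Hodge-Newton decomposable, and the equivalence of (1), (2) and (3) is the first main theorem of that paper. Conditions (4) and (5) also occur there, the latter in another notation under the name \emph{minute criterion}. For $G=\mathrm{GL}_n$, $\mu=(1^{(r)},0^{(n-r)})$ and $[b]\in B(G,\mu)$, it reads
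\[
\min(r,j)-\frac{rj}{n}\leq 1\qquad\text{for all }0<j<n\text{ with }n\mid rj .
\]

The proof in \cite{CT} rests on three comparison theorems. The implication $(2)\Rightarrow(1)$ uses the result of \cite{CFS} on decomposable strata. The implication $(2)\Rightarrow(3)$ uses the theorem of Nguyen and Viehmann that relates the Hodge-Newton decomposition to the Harder-Narasimhan vector (\cite[\S6]{NV}). The implication $(3)\Rightarrow(1)$ uses Viehmann's theorem, which in turn depends on her determination of the topology of $\mathrm{Bun}_G$. The proof also needs the non-emptiness theorem for Newton strata and the explicit description of the generalized Kottwitz sets.

We use none of these results, and no lemma of \cite{CT}. From $p$-adic Hodge theory we take only the foundations that define the two stratifications and show that the admissible locus is open. After a twist we may assume that $G$ is adjoint and $b=1$. Let $Y_\alpha$ be the variety of parabolic subgroups of type $\alpha$, and let $K$ be the function field of the curve. A point $x$ gives degree functions $d_x:Y_\alpha(K)\to\Q$. The Newton stratum of $x$ is governed by their maxima on $Y_\alpha(K)$, and the Harder-Narasimhan stratum by their maxima on $Y_\alpha(F)$. A computation with a line bundle shows that
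\begin{itemize}
\item $d_x\leq\langle\mu,\tw_\alpha\rangle$, and equality can hold only at a point of $Y_\alpha(F)$;
\item on $Y_\alpha(F)$, the values of $d_x$ are congruent to $\langle\mu,\tw_\alpha\rangle$ modulo $\Z$.
\end{itemize}
Under (5), a point of positive degree is therefore $F$-rational exactly when its degree is $\langle\mu,\tw_\alpha\rangle$. This last property involves only the bundle $\E_{b,x}$, and (1) and (3) follow together. When (5) fails, we exhibit a single Newton stratum that meets both the weakly admissible locus and its complement. This contradicts (1), (3) and (4) at once.

Several ideas are taken from earlier work, the closest after \cite{CT} being the proof of \cite[Theorem 6.1]{CFS}. From it we borrow the rationality of degree zero reductions of a semistable bundle. We also borrow its way of finding a weakly admissible point in a minimal stratum, through the open Schubert cell of the dual flag variety. There the stratum is minimal among all non-basic ones, while here it is minimal in a smaller set adapted to the problem. Chen and Tong construct a point that is not weakly admissible from a Levi subgroup. We do the same with an elliptic torus, in the manner of Kottwitz's treatment of basic classes \cite{Kot1}; the Newton strata that have classical points are determined in general in \cite{Vi}. Comparing parabolic reductions through highest weight lines is a standard method, used for instance by Schieder \cite{Sch}.

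The article is organized as follows. In \S\ref{sec:prelim} we give the definitions, state the results that we quote, and reduce to the case $b=1$. In \S\ref{sec:weak} we prove the group-theoretic equivalence $(2)\Leftrightarrow(5)$. In \S\ref{sec:max} we study the functions $d_x$ and prove the theorem.

\section*{Notations}

\begin{itemize}
\item $\Gamma=\mathrm{Gal}(\Fbar|F)$, and $\sigma$ is the Frobenius of the completed maximal unramified extension $\Fb$ of $F$.
\item $H$ is the quasi-split inner form of $G$. These two groups and $J_b$ have the same based root datum $(X^*,\Delta,X_*,\Delta^\vee)$, with the same action of $\Gamma$. The Weyl group is $W$, its longest element is $w_0$, and $v^*=-w_0v$.
\item $\Delta_0$ is the set of $\Gamma$-orbits in $\Delta$. A parabolic subgroup has \emph{type} $I\subseteq\Delta_0$ if the simple roots of its Levi quotient are those outside the orbits in $I$. Type $\alpha$ means type $\{\alpha\}$. We write $M_I$ for the Levi factor of the standard parabolic subgroup of $H$ of type $I$.
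\item For $\alpha\in\Delta_0$, $\tw_\alpha\in\Q\Delta$ is the sum of the fundamental weights attached to the roots in $\alpha$. For $v\in X_{*,\Q}$ we put
\[
v_\alpha:=\langle v,\tw_\alpha\rangle .
\]
\item $\cN(G)$ is the set of dominant $\Gamma$-invariant elements of $X_{*,\Q}$. We write $u\preceq v$ if $v-u$ is a non-negative combination of simple coroots. An orbit $\alpha$ is a \emph{break} of $v\in\cN(G)$ if $\langle v,\beta\rangle>0$ for $\beta\in\alpha$.
\item $\mu\in X_*$ is dominant and minuscule, $\mu^\diamond\in\cN(G)$ is its $\Gamma$-average, and $\mu^\#$ is its class in $\pi_1(G)_\Gamma$. Note that $\mu^\diamond_\alpha=\mu_\alpha$.
\item For a rational cocharacter $\lambda$ of $G$, $P_\lambda$ is the parabolic subgroup whose Lie algebra is the sum of the non-negative weight spaces of $\lambda$. The points of $\Fc(G,\mu)$ are the conjugates of $P_\mu$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

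This section contains the definitions and the foundational results on which the proof relies.

\subsection{Kottwitz sets}\label{sec:kottwitz}
A $\sigma$-conjugacy class $[b']\in B(G)$ has a Newton vector $\nu_{b'}\in\cN(G)$ and a Kottwitz invariant $\kappa(b')\in\pi_1(G)_\Gamma$. Following \cite{CFS}, put
\[
B(G,\epsilon,\delta)=\{[b']\in B(G)\mid \kappa(b')=\epsilon,\ \nu_{b'}\preceq\delta\},
\qquad B(G,\mu)=B(G,\mu^\#,\mu^\diamond).
\]
We use the following results of Kottwitz (\cite{Kot1}, \cite[\S4]{Kot2}).
\begin{itemize}
\item The invariants $\nu_{b'}$ and $\kappa(b')$ are functorial in $G$, have the same image in $\pi_1(G)_\Gamma\otimes\Q$, and together determine $[b']$.
\item For a torus $T$, the map $\kappa:B(T)\to X_*(T)_\Gamma$ is bijective, and $\nu_{b'}$ is the Galois average of $\kappa(b')$.
\item A non-empty set $B(G,\epsilon,\delta)$ maps bijectively to $B(G^{ad},\epsilon^{ad},\delta^{ad})$.
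\end{itemize}

Write $G^{ad}$ as the twist of $H^{ad}$ by a basic element $b_G\in H^{ad}(\Fb)$, and put $b^H=b^{ad}b_G$. We say that $b$ \emph{has a reduction to} $M_I$ if $b^H$ is $\sigma$-conjugate to an element of $(M_I/Z_H)(\Fb)$.

\begin{definition}[\cite{GHN}, \cite{CT}]\label{def:HN}
Let $\delta\in\cN(G)$.
\begin{enumerate}
\item A vector $v\preceq\delta$ of $\cN(G)$ is \emph{HN-decomposable} relative to $\delta$ if some proper standard Levi subgroup $M$ of $H$ contains the centralizer of $v$ and has $\delta-v$ in the $\Q$-span of its coroots.
\item The set $B(G,\kappa(b),\mu^\diamond)$ is \emph{weakly fully HN-decomposable} if it contains no non-basic $[b']$ such that $\nu_{b'}$ is HN-indecomposable relative to $\mu^\diamond$ and $b$ has a reduction to the centralizer of $\nu_{b'}$ in $H$.
\end{enumerate}
\end{definition}

The centralizer of $v$ is $M_I$, where $I$ is the set of breaks of $v$. In (1) we may take $M$ maximal. So $v$ is HN-decomposable if and only if $v_\alpha=\delta_\alpha$ for some break $\alpha$ of $v$.

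\begin{lemma}\label{lem:levi}
\begin{enumerate}
\item Let $P\subseteq G$ be a parabolic subgroup with Levi factor $M$, both defined over $F$. Let $b'\in G(\Fb)$, and suppose that $\Int(b')\circ\sigma$ stabilizes a parabolic subgroup $Q\subseteq G_{\Fb}$ of the same type, together with a Levi factor $L$ of $Q$. Then there is $g\in G(\Fb)$ with $(Q,L)=g(P,M)g^{-1}$ and $g^{-1}b'\sigma(g)\in M(\Fb)$.
\item The basic element $b$ has a reduction to $M_I$ if and only if $J_b$ has a parabolic $F$-subgroup of type $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Over any field, parabolic subgroups of the same type are rationally conjugate, and so are the Levi factors of a parabolic subgroup (\cite{BT}). This gives $g$. The element $g^{-1}b'\sigma(g)$ normalizes $P$ and $M$, so it lies in $M$.

(2) The parabolic $F$-subgroups of $J_b$ correspond to the parabolic subgroups of $H^{ad}_{\Fb}$ stable under $\Int(b^H)\circ\sigma$. If $b^H$ lies in $M_I/Z_H$, the standard one of type $I$ is stable. The converse follows from (1) for $H^{ad}$.
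\end{proof}

When $G=H$, the same proof works with $H$ in place of $H^{ad}$. In that case our notion of reduction is therefore the usual one.

\subsection{Modifications of $G$-bundles}\label{sec:modif}
Let $C|\Fbar$ be a complete algebraically closed field. Let $X$ be the Fargues-Fontaine curve of $C^\flat$ (\cite{FF}), and $K$ its function field. One has $H^0(X,\cO_X)=F$. There is a point $\infty\in X$ with residue field $C$ and completed local ring $\Bp$. This ring is an $\Fbar$-algebra, and we fix a uniformizer $t$ of it.

For a $G$-bundle $\E$ on $X$ and $V\in\Rep_F G$, let $\E(V)$ be the associated vector bundle. We say that a tensor filtration on a fibre functor of $\Rep_FG$ has \emph{type} $v\in\cN(G)$ if, at geometric points, it is conjugate to the decreasing filtration by the weights of $v$. By Fargues \cite{Far}, the map $[b']\mapsto\E_{b'}$ is a bijection from $B(G)$ to the set of isomorphism classes of $G$-bundles, and the Harder-Narasimhan filtrations of the $\E_{b'}(V)$ form a tensor filtration of type $\nu_{b'}^*$.

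Let $\E$ be a $G$-bundle trivialized over $\Bp$, let $\eta$ be dominant minuscule, and let $y\in\Fc(G,\eta)(C)$. Write $y=g\cdot P_\lambda$, with $g\in G(C)$ and $\lambda$ a cocharacter of $G_{\Fbar}$ in the class of $\eta$, and lift $g$ to $\tilde g\in G(\Bp)$. The \emph{modification} $\E_y$ agrees with $\E$ outside $\infty$, and the completion of $\E_y(V)$ at $\infty$ is the lattice
\begin{equation}\label{eq:lattice}
\tilde g\,\lambda(t)^{-1}(V\otimes_F\Bp).
\end{equation}
As $\eta$ is minuscule, this is independent of the choices, and $\Fc(G,\eta)(C)$ parametrizes all modifications of $\E$ of type $\eta$ (\cite[\S3.4]{CS}). In turn, $\E$ is a modification of $\E_y$ of type $\eta^*$. We need two further facts.
\begin{itemize}
\item If $\E\simeq\E_{b_1}$ and $\E_y\simeq\E_{b_2}$, then by \cite[Lemma 3.5.5]{CS}
\begin{equation}\label{eq:kappa}
\kappa(b_2)=\kappa(b_1)-\eta^\#.
\end{equation}
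\item The \emph{admissible locus} $\{y\mid\E_y\text{ is trivial}\}$ is open in $\Fc(G,\eta)(C)$ for the topology defined by the valuation of $C$. This is the semicontinuity of the Newton vector (\cite[Theorem 7.4.5]{KL}, \cite[Corollary 22.5.1]{SW}) combined with \eqref{eq:kappa}. Since the flag variety is smooth and irreducible, the admissible locus is Zariski dense as soon as it is non-empty.
\end{itemize}

\subsection{The two stratifications}
Let $x\in\Fc(G,\mu)(C)$. The bundle $\E_b$ has a canonical trivialization over $\Bp$, so we can form its modification $\E_{b,x}$. The point $x$ lies in the Newton stratum $\Fc(G,\mu,b)^{[b']}$ if $\E_{b,x}\simeq\E_{b'}$. We then put
\[
n(x):=\nu_{b'}^*\in\cN(G).
\]
By \eqref{eq:kappa}, $\kappa(b')$ does not depend on $x$. So the Newton strata are the fibres of $n$.

The point $x$ also defines a filtration of $V\otimes_FC$ for each $V\in\Rep_FG$, which makes $(V\otimes_F\Fb,b\sigma)$ a filtered isocrystal. The degree of a filtered isocrystal is the sum of the jumps of its filtration minus the sum of its Frobenius slopes, both counted with multiplicity. The resulting Harder-Narasimhan filtrations form a tensor filtration (\cite[Chapters VIII, IX]{DOR}), whose type we denote by
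\[
h(x)\in\cN(G).
\]
The Harder-Narasimhan strata are the fibres of $h$, and $x$ is weakly admissible if and only if $h(x)=0$. Neither $n$ nor $h$ changes when $C$ is enlarged, so any two points can be compared over a common field $C$.

\begin{definition}[\cite{CT}]\label{def:max}
The locus $\Fc(G,\mu,b)^{wa}$ is \emph{maximal} if, on $C$-points for every $C$, it is the union of the strata $\Fc(G,\mu,b)^{[b']}$ for which $\nu_{b'}$ is HN-indecomposable relative to $\nu_b-w_0\mu^\diamond$.
\end{definition}

\subsection{Reduction to $G$ adjoint and $b=1$}\label{sec:reduction}
The vectors $n(x)$ and $h(x)$ have the same image as $\mu^\diamond-\nu_b$ in the cocenter of $G$, namely $0$. They are therefore determined by their images in $\cN(G^{ad})$, which are the invariants of $x$ for the triple $(G^{ad},\mu^{ad},b^{ad})$. Together with \S\ref{sec:kottwitz}, this shows that none of the five conditions of the theorem changes when $G$ is replaced by $G^{ad}$.

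Suppose that $G$ is adjoint. Then $\nu_b=0$, and $V\mapsto(V\otimes_F\Fb)^{b\sigma=1}$ is a tensor equivalence from $\Rep_FG$ to $\Rep_FJ_b$. Under the identification $G_{\Fb}=J_{b,\Fb}$, it carries the filtered isocrystals and the vector bundles attached to $(G,b,x)$ to those attached to $(J_b,1,x)$. So $n$ and $h$ are unchanged. Moreover, $b'\mapsto b'b^{-1}$ is a bijection from $B(G,\kappa(b),\mu^\diamond)$ to $B(J_b,0,\mu^\diamond)$ that preserves Newton vectors (\cite[3.4]{Kot2}). In view of Lemma \ref{lem:levi}(2), we may replace $(G,b)$ by $(J_b,1)$.

\emph{From now on, except in the statement of Theorem \ref{thm:main}, $G$ is adjoint and $b=1$.} The group $G$ need not be quasi-split or simple. We write $\E_x$ for $\E_{1,x}$, and \emph{decomposable} means HN-decomposable relative to $\mu^\diamond$. Applying the involution $*$ to Definition \ref{def:max}, we see that maximality is the statement
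\begin{equation}\label{eq:max}
h(x)=0\iff n(x)\text{ is indecomposable}.
\end{equation}
We call $\alpha\in\Delta_0$ \emph{rational} if $G$ has a parabolic $F$-subgroup of type $\alpha$.

\section{Weakly fully HN-decomposable Kottwitz sets}\label{sec:weak}

We first prove two elementary lemmas, which will be used again in \S\ref{sec:max}. The minute criterion follows from them.

\subsection{Dominant vectors and elliptic tori}
For $\mathrm{PGL}_n$, the first lemma consists of familiar properties of concave polygons.

\begin{lemma}\label{lem:polygon}
Let $u,v\in\cN(G)$.
\begin{enumerate}
\item If $u\preceq v$, then $u_\alpha\leq v_\alpha$ for all $\alpha$. Conversely, if $u_\alpha\leq v_\alpha$ for all breaks $\alpha$ of $u$, then $u\preceq v$.
\item One has $v_\alpha\geq0$ for all $\alpha$, and $v_\alpha>0$ if $\alpha$ is a break of $v$.
\item A vector $v\preceq\mu^\diamond$ is decomposable if and only if $v_\alpha=\mu_\alpha>0$ for some $\alpha$, not necessarily a break. In particular, if $v$ is indecomposable, so is every $u\preceq v$.
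\end{enumerate}
\end{lemma}

\begin{proof}
In the basis of simple coroots, the coefficient of $\beta^\vee$ in $v$ is $v_\alpha/|\alpha|$ for $\beta\in\alpha$.

(1) The first assertion is now clear. For the converse, write $v-u=p-q$, where $p$ and $q$ are non-negative combinations of disjoint sets of simple coroots. By assumption, $q$ involves no coroot belonging to a break of $u$. For a $W$-invariant scalar product we thus have $(q,u)=0$, $(q,v)\geq0$ and $(q,p)\leq0$. Hence $(q,q)=(q,p)-(q,v)+(q,u)\leq0$, and $q=0$.

(2) By (1) we have $0\preceq v$. If $\beta$ lies in a break $\alpha$, then $0<\langle v,\beta\rangle\leq 2v_\alpha/|\alpha|$.

(3) The condition is necessary by (2). If $v$ is indecomposable, then $v_\alpha<\mu_\alpha$ at every break of $v$. By (1), $(1+\varepsilon)v\preceq\mu^\diamond$ for some rational $\varepsilon>0$. So $v_\alpha=\mu_\alpha$ is possible only if $v_\alpha=0$.
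\end{proof}

By (2), there is a unique vector $e^\alpha\in\cN(G)$ whose only break is $\alpha$ and which satisfies $\langle e^\alpha,\tw_\alpha\rangle=1$.

\begin{lemma}\label{lem:torus}
Let $P\subset G$ be a parabolic $F$-subgroup of type $\alpha$. There is a maximal $F$-torus $T\subset P$ with the following property. Identify $X_*(T)$ with $X_*$ by means of a Borel subgroup between $T_{\Fbar}$ and $P_{\Fbar}$. Then the average of any $\lambda\in X_*(T)$ under the Galois action of the torus $T$ is $\lambda_\alpha e^\alpha$.
\end{lemma}

\begin{proof}
Let $M$ be a Levi factor of $P$ over $F$. As $F$ is $p$-adic, $M$ has a maximal $F$-torus $T$ that is anisotropic modulo the center of $M$ (\cite[Theorem 6.21]{PR}). The average $\bar\lambda$ of $\lambda$ is then central in $M$. The Galois actions on $X_*(T)$ and on $X_*$ differ by elements of the Weyl group of $M$, and these fix both $\bar\lambda$ and $\tw_\alpha$. So $\bar\lambda$ is $\Gamma$-invariant in $X_{*,\Q}$ and orthogonal to $\Delta\setminus\alpha$, hence a multiple of $e^\alpha$, and $\bar\lambda_\alpha=\lambda_\alpha$.
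\end{proof}

\subsection{The minute criterion}

\begin{proposition}\label{prop:minute}
The set $B(G,0,\mu^\diamond)$ is weakly fully HN-decomposable if and only if $\mu_\alpha\leq1$ for every rational $\alpha$.
\end{proposition}

\begin{proof}
\underline{Necessity}. Suppose that $\alpha$ is rational and $\mu_\alpha>1$. Take $T$ as in Lemma \ref{lem:torus}, a root $\beta\in\alpha$, and $b'\in T(\Fb)$ with $\kappa_T(b')=\beta^\vee$. Then $\kappa_G(b')=0$ and $\nu_{b'}=e^\alpha$. Since $1<\mu_\alpha$, Lemma \ref{lem:polygon}(1) gives $e^\alpha\preceq\mu^\diamond$, and $e^\alpha$ is indecomposable. By Lemma \ref{lem:levi}(2), $b=1$ has a reduction to its centralizer. So $[b']$ is a class of the kind excluded by Definition \ref{def:HN}(2).

\underline{Sufficiency}. Suppose that there is such a class $[b']$. Put $v=\nu_{b'}\neq0$, and let $I$ be its set of breaks. By Lemma \ref{lem:levi}(2), $G$ has a parabolic $F$-subgroup $P$ of type $I$. Let $M$ be a Levi factor of $P$ over $F$. Choose $\alpha\in I$. It is rational, since the unique parabolic subgroup of type $\alpha$ containing $P$ is defined over $F$.

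The slope cocharacter $\nu$ of $b'$ is fixed by $\Int(b')\circ\sigma$. We apply Lemma \ref{lem:levi}(1) to $P_\nu$ and the centralizer of $\nu$. After a $\sigma$-conjugation, we get $b'\in M(\Fb)$, with $\nu$ central in $M$ and $P_\nu=P$. The weight $\tw_\alpha$ defines a homomorphism $\pi_1(M)_\Gamma\to\Q$, which sends $\kappa_M(b')$ to $v_\alpha$. Now $\kappa_M(b')$ lies in the kernel of $\pi_1(M)_\Gamma\to\pi_1(G)_\Gamma$. By right exactness of coinvariants this kernel is generated by classes of coroots, and $\tw_\alpha$ is integral on coroots. So $v_\alpha\in\Z$. As $\alpha$ is a break of the indecomposable vector $v$, we obtain $1\leq v_\alpha<\mu_\alpha$.
\end{proof}

\section{Maximality of the weakly admissible locus}\label{sec:max}

We now express $n(x)$ and $h(x)$ through the same degree functions, and deduce the theorem.

\subsection{Degrees of parabolic reductions}
For $\alpha\in\Delta_0$, let $Y_\alpha$ be the projective $F$-variety of parabolic subgroups of $G$ of type $\alpha$. Thus $\alpha$ is rational if and only if $Y_\alpha(F)\neq\emptyset$. The map $Q\mapsto\det\Lie R_u(Q)$ embeds $Y_\alpha$ in the space of lines of an exterior power of $\Lie G$. Let $V_\alpha\in\Rep_FG$ be the linear span of the image.

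Choose a Borel subgroup of $G_{\Fbar}$ and a maximal torus in it, so that elements of $X_*$ become cocharacters of $G_{\Fbar}$. Let $\ell_\alpha\in Y_\alpha(\Fbar)$ be the line fixed by this Borel subgroup. It generates $V_\alpha\otimes_F\Fbar$, which is therefore irreducible with highest weight line $\ell_\alpha$. The highest weight is the sum of the roots in the unipotent radical. It is $\Gamma$-invariant, dominant, non-zero, and orthogonal to the simple coroots outside $\alpha$. So it equals $N_\alpha\tw_\alpha$ for an integer $N_\alpha>0$.

An \emph{$\alpha$-line} of a $G$-bundle $\E$ is a line subbundle $\cL\subset\E(V_\alpha)$ that lies in $Y_\alpha$ in local trivializations of $\E$. We put
\[
d(\cL):=\deg(\cL)/N_\alpha .
\]
Line subbundles correspond bijectively to lines in the generic fibre, and $Y_\alpha$ is closed. So an $\alpha$-line $\cL$ of $\E$ determines an $\alpha$-line $\cL_y$ of any modification $\E_y$, with the same generic fibre. The next lemma is a numerical form of \cite[Lemma 2.6]{CFS}.

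\begin{lemma}\label{lem:degree}
Let $\E$ and $y\in\Fc(G,\eta)(C)$ be as in \S\ref{sec:modif}, and let $\cL$ be an $\alpha$-line of $\E$, with fibre $\cL(\infty)\in Y_\alpha(C)$. Using the Bruhat decomposition, write
\[
(\cL(\infty),y)=g\cdot(\ell_\alpha,P_\lambda),\qquad g\in G(C),\ \lambda\in W\eta .
\]
Then $d(\cL_y)=d(\cL)+\lambda_\alpha$.
\end{lemma}

\begin{proof}
The orbit map $G_{\Fbar}\to Y_{\alpha,\Fbar}$ is smooth and $\Bp$ is complete. Hence $g$ lifts to an element $\tilde g\in G(\Bp)$ such that the completion of $\cL$ at $\infty$ is $\hat\cL=\tilde g(\ell_\alpha\otimes\Bp)$. The element $\lambda(t)$ acts on $\ell_\alpha$ by $t^{N_\alpha\lambda_\alpha}$. So the lattice \eqref{eq:lattice} meets $\hat\cL[1/t]$ in $t^{-N_\alpha\lambda_\alpha}\hat\cL$.
\end{proof}

Let $x\in\Fc(G,\mu)(C)$. The $\alpha$-lines of the trivial bundle, and those of $\E_x$, are parametrized by $Y_\alpha(K)$. For $\ell\in Y_\alpha(K)$, let $d_0(\ell)$ and $d_x(\ell)$ be the values of $d$ on the two corresponding $\alpha$-lines.

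\begin{corollary}\label{cor:degree}
Let $\ell\in Y_\alpha(K)$.
\begin{enumerate}
\item One has $d_x(\ell)\leq\mu_\alpha$. If equality holds, then $\ell\in Y_\alpha(F)$.
\item If $\ell\in Y_\alpha(F)$, then $d_0(\ell)=0$ and $d_x(\ell)\in\mu_\alpha-\Z_{\geq0}$. In this case $N_\alpha d_x(\ell)$ is the degree of the filtered sub-isocrystal $\ell\otimes_F\Fb$ of $V_\alpha\otimes_F\Fb$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma \ref{lem:degree}, $d_x(\ell)=d_0(\ell)+\lambda_\alpha$ with $\lambda\in W\mu$. As $\mu-\lambda$ is a sum of simple coroots, $\lambda_\alpha\in\mu_\alpha-\Z_{\geq0}$.

(1) A line subbundle of $V_\alpha\otimes_F\cO_X$ has a non-zero map to $\cO_X$, so $d_0(\ell)\leq0$. If $d_0(\ell)=0$, this map is an isomorphism. Then $\ell$ is spanned by an element of $H^0(X,V_\alpha\otimes_F\cO_X)=V_\alpha$.

(2) The bundle $\ell\otimes_F\cO_X$ is trivial. In the notation of Lemma \ref{lem:degree}, the cocharacter $g\lambda g^{-1}$ splits the filtration defined by $x$, and it acts on $\ell\otimes_FC$ with weight $N_\alpha\lambda_\alpha$.
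\end{proof}

\begin{lemma}\label{lem:slopes}
Let $(k,v)$ be either $(K,n(x))$ or $(F,h(x))$. Then
\[
d_x(\ell)\leq v_\alpha\qquad\text{for all }\ell\in Y_\alpha(k).
\]
If $\alpha$ is a break of $v$, then equality holds for exactly one $\ell\in Y_\alpha(k)$.
\end{lemma}

\begin{proof}
Consider the vector bundle $\E_x(V_\alpha)$ in the first case, and the filtered isocrystal $V_\alpha\otimes_F\Fb$ in the second. In both cases the strict subobjects correspond to the $k$-subspaces of $V_\alpha\otimes_Fk$, and $\ell\in Y_\alpha(k)$ gives one of rank $1$ and degree $N_\alpha d_x(\ell)$. Over $\bar k$, the Harder-Narasimhan filtration is a $G(\bar k)$-translate of the filtration by the weights of $v$. So the largest slope is $N_\alpha v_\alpha$. This proves the inequality, and shows that equality holds exactly when $\ell$ lies in the first step of the filtration.

Every weight of $V_\alpha$ other than the highest is obtained from it by subtracting simple roots, at least one of which is in $\alpha$. If $\alpha$ is a break, $v$ thus has its largest weight only on $\ell_\alpha$. The first step is then a line defined over $k$ and conjugate to $\ell_\alpha$, that is, a point of $Y_\alpha(k)$.
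\end{proof}

In particular $n(x)_\alpha\leq\mu_\alpha$ at every break of $n(x)$, so $n(x)\preceq\mu^\diamond$.

\begin{lemma}\label{lem:special}
Let $\alpha$ be rational, and let $c\in\mu_\alpha-\Z_{\geq0}$ be positive. There is a point $x$ with $n(x)=ce^\alpha$ that is not weakly admissible.
\end{lemma}

\begin{proof}
Pass from $\mu$ to $w_0\mu$ by simple reflections. As $\mu$ is minuscule, each step changes the pairing with $\tw_\alpha$ by $0$ or $\pm1$. This pairing starts at $\mu_\alpha$ and ends at $-(\mu^*)_\alpha\leq0$. So $\lambda_\alpha=c$ for some $\lambda\in W\mu$.

Take $P$, $T$ and a Borel subgroup as in Lemma \ref{lem:torus}, view $\lambda$ in $X_*(T)$, and put $x=P_\lambda$. Then $\E_x$ is induced from the modification of type $\lambda$ of the trivial $T$-bundle. By \eqref{eq:kappa}, the class of this $T$-bundle in $B(T)$ has Kottwitz invariant $-\lambda$, hence Newton vector $-ce^\alpha$. Thus $n(x)=ce^\alpha$. The point $\ell\in Y_\alpha(F)$ given by $P$ has $d_x(\ell)=c>0$ by Lemma \ref{lem:degree}, so $h(x)\neq0$ by Lemma \ref{lem:slopes}.
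\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $G$ be a connected reductive group over $F$, let $\mu$ be minuscule, and let $b\in G(\Fb)$ be basic with $\nu_b\preceq\mu^\diamond$. The following are equivalent:
\begin{enumerate}
\item $\Fc(G,\mu,b)^{wa}$ is maximal;
\item the set $B(G,\kappa(b),\mu^\diamond)$, which is $B(G,\mu)$ if $[b]\in B(G,\mu)$, is weakly fully HN-decomposable;
\item each Harder-Narasimhan stratum is a union of Newton strata;
\item $\Fc(G,\mu,b)^{wa}$ is a union of Newton strata;
\item $\langle\mu,\tw_\alpha\rangle\leq1$ for each $\alpha\in\Delta_0$ such that $J_b$ has a parabolic $F$-subgroup of type $\alpha$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \S\ref{sec:reduction} we may assume that $G$ is adjoint and $b=1$. Proposition \ref{prop:minute} gives $(2)\Leftrightarrow(5)$. Each of (1) and (3) obviously implies (4).

\medskip
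\underline{$(5)\Rightarrow(1)$ and $(3)$}. For a point $x$, put
\[
R(x):=\{\alpha\in\Delta_0\mid \E_x\text{ has an $\alpha$-line $\cL$ with }d(\cL)=\mu_\alpha>0\}.
\]
This set depends only on the isomorphism class of $\E_x$. It has two properties.
\begin{itemize}
\item[(a)] \emph{If $\alpha\in R(x)$, then $h(x)_\alpha\geq\mu_\alpha>0$.} Indeed, the $\alpha$-line in question comes from $Y_\alpha(F)$ by Corollary \ref{cor:degree}(1), and Lemma \ref{lem:slopes} applies.
\item[(b)] \emph{If $\alpha$ is a break of $h(x)$, then $\alpha\in R(x)$ and $h(x)_\alpha=\mu_\alpha$.} Indeed, Lemma \ref{lem:slopes} gives $\ell\in Y_\alpha(F)$ with $d_x(\ell)=h(x)_\alpha>0$. So $\alpha$ is rational, and $\mu_\alpha\leq1$ by (5). Since $d_x(\ell)\in\mu_\alpha-\Z_{\geq0}$ by Corollary \ref{cor:degree}(2), we must have $d_x(\ell)=\mu_\alpha$.
\end{itemize}

If $x$ and $x'$ lie in the same Newton stratum, then $R(x)=R(x')$. At each break $\alpha$ of $h(x)$ we get $h(x)_\alpha=\mu_\alpha\leq h(x')_\alpha$. So $h(x)\preceq h(x')$ by Lemma \ref{lem:polygon}(1), and $h(x)=h(x')$ by symmetry. This proves (3).

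By (a) and (b), $h(x)=0$ if and only if $R(x)$ is empty. If $\alpha\in R(x)$, then Lemma \ref{lem:slopes} and $n(x)\preceq\mu^\diamond$ give $n(x)_\alpha=\mu_\alpha>0$. So $n(x)$ is decomposable by Lemma \ref{lem:polygon}(3). Conversely, if $n(x)_\alpha=\mu_\alpha$ at a break $\alpha$ of $n(x)$, then $\alpha\in R(x)$ by Lemma \ref{lem:slopes}. This proves \eqref{eq:max}, which is (1).

\medskip
\underline{$(4)\Rightarrow(5)$}. Suppose that $\mu_{\alpha_0}>1$ for some rational $\alpha_0$. Consider the finite set
\[
S:=\{ce^\alpha\mid \alpha\text{ rational},\ c\in\mu_\alpha-\Z_{\geq0},\ c>0\}.
\]
Its elements are $\preceq\mu^\diamond$ by Lemma \ref{lem:polygon}(1), and $(\mu_{\alpha_0}-1)e^{\alpha_0}$ is an indecomposable one. Choose a minimal element $v=ce^\alpha$ of $S$ with $v\preceq(\mu_{\alpha_0}-1)e^{\alpha_0}$. By Lemma \ref{lem:polygon}(3), $v$ is indecomposable, so $c<\mu_\alpha$. Lemma \ref{lem:special} gives a point $x$ with $n(x)=v$ that is not weakly admissible. We shall contradict (4) by finding a weakly admissible point $x'$ with $\E_{x'}\simeq\E_x$.

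Put $\E=\E_x$ and trivialize it over $\Bp$. By Lemma \ref{lem:slopes}, $\E$ has a unique $\alpha$-line $\cL$ with $d(\cL)=c$. Consider the following two conditions on $y\in\Fc(G,\mu^*)(C)$:
\begin{itemize}
\item $\E_y$ is trivial;
\item $(\cL(\infty),y)$ is $G(C)$-conjugate to $(\ell_\alpha,P_{-\mu})$.
\end{itemize}
The first holds for the modification inverse to $x$, hence on a Zariski dense set by \S\ref{sec:modif}. The second holds on a non-empty Zariski open set, because $\ell_\alpha$ and $P_{-\mu}$ are fixed by opposite Borel subgroups. Choose $y$ satisfying both, and trivialize $\E_y$. This presents $\E$ as a modification of type $\mu$ of the trivial bundle, say $\E=\E_{x'}$. In particular $n(x')=v$. Let $\ell\in Y_\alpha(K)$ correspond to $\cL$ in this presentation. By Lemma \ref{lem:degree},
\[
d_0(\ell)=d(\cL_y)=c-\mu_\alpha<0,
\]
so $\ell\notin Y_\alpha(F)$ by Corollary \ref{cor:degree}(2).

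Suppose that $h(x')\neq0$, and let $\gamma$ be one of its breaks. By Lemma \ref{lem:slopes} there is $\ell'\in Y_\gamma(F)$ with $c':=d_{x'}(\ell')>0$. Then $c'e^\gamma\in S$ by Corollary \ref{cor:degree}(2). Lemma \ref{lem:slopes} over $K$ gives $c'\leq v_\gamma$, so $c'e^\gamma\preceq v$ by Lemma \ref{lem:polygon}(1). As $v$ is minimal in $S$, we get $\gamma=\alpha$ and $c'=c$. The uniqueness of $\cL$ now forces $\ell=\ell'\in Y_\alpha(F)$, a contradiction. Hence $x'$ is weakly admissible, and (4) fails.
\end{proof}

\end{document}
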